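\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CC}{\mathcal C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\tS}{\widetilde S}
\newcommand{\tX}{\widetilde X}
\newcommand{\one}{\mathbf 1}
\def\nor{\trianglelefteq}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\begin{document}

\title[Common characters of principal blocks]{Common characters of principal blocks for two primes}
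\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character degrees, principal blocks, two primes, Hall subgroups}
\subjclass[2020]{20C15, 20C20, 20C33}

\begin{abstract}
Let $p$ and $q$ be different primes and let $G$ be a finite group. We show that the principal $p$-block and the principal $q$-block of $G$ share a nontrivial irreducible character of degree coprime to $pq$, unless $G$ has a nilpotent Hall $\{p,q\}$-subgroup $P\times Q$ whose normalizer is the product of its subgroups centralizing $P$ and $Q$. In the latter case the two blocks share no nontrivial character at all. This proves a conjecture of Navarro, Rizo and Schaeffer Fry and sharpens it to a local characterization.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and let $\pi=\{p,q\}$ be a set of two different primes. The principal blocks $B_p(G)$ and $B_q(G)$ both contain the trivial character, and one would like to know when they have anything else in common. We write
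$$\CC(G)=\Irr(B_p(G))\cap\Irr(B_q(G)),$$
and we let $\CC_{\pi'}(G)$ be the set of characters in $\CC(G)$ of $\pi'$-degree. If $G$ is solvable, then $\CC(G)=\Irr(G/\oh{p'}G\oh{q'}G)$ by a theorem of Fong.

For arbitrary groups the question was studied by Bessenrodt and Zhang \cite{BZ08} and by Brough, Liu and Paolini \cite{BLP21}. Liu, Willems, Xiong and Zhang \cite{LWXZ20} conjectured that $\CC(G)=\{\one_G\}$ forces a nilpotent Hall $\pi$-subgroup, and they proved this when $2\in\pi$. Navarro, Rizo and Schaeffer Fry \cite[Conjecture A]{NRS22} predicted that the characters of height zero already suffice, that is, that $\CC_{\pi'}(G)=\{\one_G\}$ has the same consequence. They reduced their conjecture to almost simple groups and verified it for several families of simple groups. Bartelt \cite{Bar25} treated simple classical groups outside types $D$ and ${}^2D$.

The converse of both conjectures fails for the dihedral group of order $30$ and $\pi=\{3,5\}$. Our main result proves the conjectures and identifies the missing local condition.

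\begin{thmA}
Let $G$ be a finite group and let $p\neq q$ be primes. The following are equivalent.
\begin{enumerate}
\item[(i)] The principal $p$-block and the principal $q$-block of $G$ share no nontrivial irreducible character of degree coprime to $pq$.
\item[(ii)] They share no nontrivial irreducible character.
\item[(iii)] There are $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$ with $[P,Q]=1$ such that $N=\norm G{P\times Q}$ satisfies $N=\cent NP\,\cent NQ$.
\end{enumerate}
\end{thmA}

Condition (iii) says that the group of automorphisms induced by $G$ on $P\times Q$ is the direct product of the groups that it induces on $P$ and on $Q$. To our knowledge, this characterization had not been conjectured.

Our starting point was the note \cite{GMV26} of Giannelli, Mart\'inez and Vallejo. They show, for $2\in\pi$, that a principal block of positive defect for a prime in $\pi$ contains a nontrivial character of $\pi'$-degree with values in a prescribed cyclotomic field. They conjecture that the statement without fields holds for every pair of primes \cite[Conjecture 3.1]{GMV26}, which would be a block version of \cite{GSV19}. This also follows from Theorem A.

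\begin{corB}
Let $G$ be a finite group and let $\pi=\{p,q\}$.
\begin{enumerate}
\item[(a)] If $G$ has no nilpotent Hall $\pi$-subgroup, then some nontrivial irreducible character of $\pi'$-degree lies in both $B_p(G)$ and $B_q(G)$.
\item[(b)] If $p$ divides $|G|$, then $B_p(G)$ contains a nontrivial irreducible character of $\pi'$-degree.
\end{enumerate}
\end{corB}

The main difficulty in (a) lies with outer automorphisms. A character in both principal blocks of a simple group may extend to each principal block of an almost simple group without the two extensions being equal. We avoid comparing them, except for the Steinberg character, by means of a congruence (Lemma \ref{key}) that produces a common character of the larger group directly. For the characterization (iii), the decisive step is a correlation inequality between the $p$-regular and the $q$-regular elements (Proposition \ref{noncyclic}).

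Section \ref{sec:1} reduces Corollary B(a) to certain almost simple groups, which are handled in Section \ref{sec:2} with the Classification of Finite Simple Groups. Section \ref{sec:3} deals with groups having a nilpotent Hall $\pi$-subgroup and completes the proofs. Some remarks are collected in Section \ref{sec:4}.

\section{A reduction theorem}\label{sec:1}

Our notation for blocks follows \cite{Nav98}. Let $M\nor G$. Recall that $\Irr(B_p(G/M))\subseteq\Irr(B_p(G))$, with equality if $M$ is a $p'$-group, and that $B_p(G)$ covers only $B_p(M)$. Conversely, $B_p(G)$ is the only block covering $B_p(M)$ if $G/M$ is a $p$-group, or if $M$ contains the centralizer in $G$ of one of its Sylow $p$-subgroups \cite[9.6, 9.19 and 9.20]{Nav98}.

If $G$ has a nilpotent Hall $\pi$-subgroup $H$, then every $\pi$-subgroup of $G$ lies in a conjugate of $H$ \cite{Wie54}. In particular, the Frattini argument applies to such Hall subgroups.

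\begin{thm}[Alperin--Dade]\label{AD}
Let $M\nor G$ and $P\in\Syl_p(M)$. Suppose that $G/M$ is a $p'$-group and that $G=M\cent GP$. If $M\le J\le G$, then restriction is a bijection from $\Irr(B_p(G))$ onto $\Irr(B_p(J))$.
\end{thm}

\begin{proof}
The case $J=M$ is proved in \cite{Alp76,Dad77}. Hence $\chi_J$ is irreducible for $\chi\in\Irr(B_p(G))$. The classes of an element of $J$ in $J$ and in $G$ have sizes with the same $p$-part, so comparing central characters shows that $\chi_J$ lies in $B_p(J)$. Now apply the first case to $J$.
\end{proof}

We also need the following known results.

\begin{thm}\label{known}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] If $G$ has a nilpotent Hall $\pi$-subgroup, then every character in $\Irr(B_p(G))$ has degree prime to $q$.
\item[(b)] If the $q$-elements of $G$ have class size prime to $p$ and the $p$-elements have class size prime to $q$, then $G$ has a nilpotent Hall $\pi$-subgroup.
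\item[(c)] If $G$ has abelian Sylow $q$-subgroups, then every character in $\Irr(B_q(G))$ has degree prime to $q$.
\item[(d)] If $S$ is non-abelian simple and $1\neq P\in\Syl_p(S)$, then $\cent{\Aut(S)}P$ has a normal $p$-complement.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is one half of the height zero conjecture for two primes \cite{MN20,LWWZ24}. Part (b) is the main result of \cite{BFM16}, part (c) is in \cite{KM13}, and part (d) is in \cite{Gla66} for $p=2$ and in \cite{Gro82} for odd $p$.
\end{proof}

The next lemma is our source of common characters. The idea of applying block orthogonality for two primes at once goes back to Brauer and Tuan \cite{BT45}.

\begin{lem}\label{key}
Let $M\nor G$ and let $f=\sum_{\theta\in\Irr(M)}a_\theta\theta$, where the $a_\theta$ are algebraic integers and $a_{\one_M}=1$. Suppose that $f(g)=0$ whenever the $q$-part $g_q$ has class size prime to $p$ in $M$. Then there is a nontrivial $\chi\in\CC(G)$ of degree prime to $p$ that lies over some $\theta$ with $a_\theta\neq0$.
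\end{lem}

\begin{proof}
Write $f^G=\sum b_\chi\chi$. The $b_\chi=[f,\chi_M]$ are algebraic integers, and $b_{\one_G}=1$. The function $f^G$ vanishes on the $q$-section of every $q$-element whose class size in $G$ is prime to $p$. By Brauer's second main theorem \cite[Theorem 5.10]{Nav98}, so does
$$f_0=\sum_{\chi\in\Irr(B_q(G))}b_\chi\chi.$$
As $\cent Gg\le\cent G{g_q}$, it follows that $f_0$ is supported on classes of size divisible by $p$.

Let $\sum e_gg\in\mathbb Z_{(p)}G$ be the central idempotent of $B_p(G)$. Then
$$\sum_{\chi\in\CC(G)}b_\chi\chi(1)=\sum_{g\in G}e_gf_0(g).$$
Summing over classes, we see that the right hand side is $p$ times a $p$-integral number. The trivial character contributes $1$ to the left hand side. Hence some other $\chi\in\CC(G)$ has $b_\chi\ne0$ and $p\nmid\chi(1)$.
\end{proof}

\begin{cor}\label{abelian}
We have $\CC_{\pi'}(G)\neq\{\one_G\}$ in each of the following cases.
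\begin{enumerate}
\item[(a)] The Sylow $q$-subgroups of $G$ are abelian, and some $q$-element $y$ has class size divisible by $p$.
\item[(b)] The Sylow $p$-subgroups and $q$-subgroups of $G$ are abelian, and $G$ has no nilpotent Hall $\pi$-subgroup.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Lemma \ref{key} with $M=G$ and $f=\sum_\theta\overline{\theta(y)}\theta$, and use Theorem \ref{known}(c). Part (b) follows from (a), possibly with $p$ and $q$ interchanged, by Theorem \ref{known}(b).
\end{proof}

Let $X$ be almost simple with socle $S$, and let $P\in\Syl_p(S)$ and $Q\in\Syl_q(S)$. We call $X$ \emph{tight} if $pq$ divides $|S|$, the quotient $X/S$ is a $\pi'$-group, and $X=S\cent XP=S\cent XQ$.

\begin{lem}\label{lift}
Let $M=S_1\times\dots\times S_t$ be a non-abelian minimal normal subgroup of $G$ of order divisible by $pq$, with $\cent GM=1$. Let $P\in\Syl_p(M)$ and $Q\in\Syl_q(M)$, and put
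$$K_p=M\oh{p'}{\cent GP},\qquad K_q=M\oh{q'}{\cent GQ},\qquad K=K_p\cap K_q.$$
Then $K_p\nor G$, the quotient $M\cent GP/K_p$ is a $p$-group, and likewise for $q$. The group $X=K/\cent K{S_1}$ is tight with socle $S_1$. Every $\psi\in\CC(X)$, viewed as a character of $K$, lies under some $\chi\in\CC(G)$ such that $\chi(1)/\psi(1)$ divides both $|G:K_p|$ and $|G:K_q|$.
\end{lem}

\begin{proof}
The group $\cent GP$ normalizes every $S_i$ and embeds in the product of the groups $\cent{\Aut(S_i)}{P\cap S_i}$. So it has a normal $p$-complement by Theorem \ref{known}(d). The Frattini argument shows that $K_p$ and $M\cent GP$ are normal in $G$. Hence $B_p(G)$ is the only block covering $B_p(K_p)$. The same holds for $q$. Now $K/M$ is a $\pi'$-group and $K=M\cent KP=M\cent KQ$, so $X$ is tight.

By Theorem \ref{AD}, $\psi$ has extensions $\psi_p\in\Irr(B_p(K_p))$ and $\psi_q\in\Irr(B_q(K_q))$. Mackey's formula gives $[(\psi_p)^G,(\psi_q)^G]\ge[\psi,\psi]=1$. A common irreducible constituent $\chi$ of the two induced characters has the required properties.
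\end{proof}

A reduction to almost simple groups was obtained in \cite[Theorem D]{NRS22}. We need the following sharper form.

\begin{thm}\label{reduction}
Suppose that $\CC_{\pi'}(X)\neq\{\one_X\}$ for every tight group $X$ whose socle has no nilpotent Hall $\pi$-subgroup. Then every finite group $G$ with $\CC_{\pi'}(G)=\{\one_G\}$ has a nilpotent Hall $\pi$-subgroup.
\end{thm}

\begin{proof}
We argue by induction on $|G|$, so every proper quotient of $G$ has a nilpotent Hall $\pi$-subgroup. Let $M$ be a minimal normal subgroup of $G$, and let $P_0\in\Syl_p(M)$ and $Q_0\in\Syl_q(M)$.

The subgroup $C=M\cent G{Q_0}$ is normal in $G$, and $\Irr(G/C)\subseteq\Irr(B_q(G))$. Suppose that $p$ divides $|G:C|$. Then $p$ divides the sum of the squares of the degrees in $B_p(G/C)$, so this block contains a nontrivial character of degree prime to $p$. By Theorem \ref{known}(a), that character lies in $\CC_{\pi'}(G)$, a contradiction. By symmetry,
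\begin{equation}\label{indices}
p\nmid|G:M\cent G{Q_0}|\quad\text{and}\quad q\nmid|G:M\cent G{P_0}|.
\end{equation}

Suppose that $M$ has no nilpotent Hall $\pi$-subgroup. Then $M$ is non-abelian of order divisible by $pq$, and $\cent GM=1$ by induction. In the notation of Lemma \ref{lift}, the hypothesis provides a nontrivial $\psi\in\CC_{\pi'}(X)$. By \eqref{indices}, we have $p\nmid|G:K_q|$ and $q\nmid|G:K_p|$. So Lemma \ref{lift} gives a nontrivial character in $\CC_{\pi'}(G)$, a contradiction.

We may therefore assume that $[P_0,Q_0]=1$. Put $H_0=P_0\times Q_0$ and $N_0=\norm G{H_0}$, so that $G=MN_0$. By \eqref{indices}, $\cent G{Q_0}$ contains a Sylow $p$-subgroup of $G$ containing $P_0$, and this subgroup lies in $N_0$. Hence all $p$-elements of $N_0$ centralize $Q_0$. Likewise, all $q$-elements of $N_0$ centralize $P_0$.

Let $L/M$ be a nilpotent Hall $\pi$-subgroup of $G/M$. By the Schur--Zassenhaus theorem, $\norm L{H_0}$ contains a Hall $\pi$-subgroup $H$ of $G$ with $H/H_0\cong L/M$. If $P\in\Syl_p(H)$, then $PH_0=P\times Q_0$ is normal in $H$, so $P\nor H$. The same holds for $q$, and $H$ is nilpotent.
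\end{proof}

\section{Simple non-abelian groups}\label{sec:2}

In this section we verify the hypothesis of Theorem \ref{reduction}, and we describe the simple groups that do have a nilpotent Hall $\pi$-subgroup. Throughout, $X$ is a tight group with socle $S$. Unless we say otherwise, $p<q$.

\subsection*{Alternating and sporadic groups}

\begin{prop}\label{alt}
Let $S=A_n$ with $n\ge5$. Then every nontrivial $q$-element of $S$ has class size divisible by $p$, and $\CC_{\pi'}(X)\neq\{\one_X\}$.
\end{prop}

\begin{proof}
A Sylow $p$-subgroup $P$ of $S$ has fewer than $p$ orbits of each length. So a $q$-element centralizing $P$ stabilizes each orbit. The centralizer of a transitive $p$-group is a $p$-group, and the first claim follows.

Let $n=\sum b_iq^i$ be the $q$-adic expansion of $n$, and let $y$ have $b_i$ cycles of length $q^i$ for each $i$. Suppose that $\theta\in\Irr(S)$ satisfies $\theta(y)\ne0$, and let $\chi^\lambda\in\Irr(S_n)$ lie over $\theta$. Then $\chi^\lambda(y)\neq0$. Indeed, $\theta(y)$ equals $\chi^\lambda(y)$ or $\chi^\lambda(y)/2$, unless the cycle type of $y$ consists of the diagonal hook lengths of $\lambda$, in which case $\chi^\lambda(y)=\pm1$.

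Apply the Murnaghan--Nakayama rule, removing the longest cycles first. It shows that $\lambda$ has at least $\lfloor n/q^i\rfloor$ hook lengths divisible by $q^i$, for every $i\geq 1$. By the hook formula, $q\nmid\theta(1)$. Now apply Lemma \ref{key} to $S\nor X$ with $f=\sum_\theta\overline{\theta(y)}\theta$. The resulting character restricts irreducibly to $S$ by Theorem \ref{AD}, so it has $\pi'$-degree.
\end{proof}

\begin{prop}\label{spor}
Let $S$ be a sporadic group or the Tits group. If $S$ has no nilpotent Hall $\pi$-subgroup, then $\CC_{\pi'}(X)\neq\{\one_X\}$.
\end{prop}

\begin{proof}
The case $X=S$ was verified with the character tables in \cite[Section 3]{NRS22}. Otherwise $|X:S|=2$, both primes are odd, and for each $\ell\in\pi$ some element of $X\setminus S$ centralizes a Sylow $\ell$-subgroup of $S$. By Corollary \ref{abelian}(b), we may assume that one of these Sylow subgroups is non-abelian. The centralizer orders in \cite{Atlas} show that this happens only for $S={\sf He}$ and $\ell=3$. Then $p=3$ and $q\in\{5,17\}$. The Sylow $q$-subgroups are abelian, and an element of order $q$ has centralizer of order $300$ or $17$ in $S$. So Corollary \ref{abelian}(a) applies.
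\end{proof}

\subsection*{Groups of Lie type}

For the remaining simple groups we have $S=[\tS,\tS]$, where $\tS=\bG^F$ for a simple algebraic group $\bG$ of adjoint type and a Steinberg morphism $F$. We view $\tS$ as a normal subgroup of $\Aut(S)$.

\begin{prop}\label{defining}
If the defining characteristic of $S$ lies in $\pi$, then $\CC_{\pi'}(X)\neq\{\one_X\}$.
\end{prop}

\begin{proof}
The argument is the one used in \cite{NRS22,GMV26}. Here we drop the assumption $p<q$ and let $p$ be the characteristic. The centralizer of a Sylow $p$-subgroup of $S$ in $\Aut(S)$ is its center \cite[Corollary 3.1.4]{GLS98}, so $X=S$.

Let $G^*$ be dual to $\tS$ and put $S^*=G^*/\zent{G^*}$. Choose a $q$-element $s\in G^*$ whose image $\bar s$ is nontrivial and central in a Sylow $q$-subgroup of $S^*$. The semisimple character $\chi_s$ of $\tS$ has degree $|G^*:\cent{G^*}s|_{p'}$ and lies in $B_q(\tS)$ \cite[Corollary 3.4]{His90}. Its restriction to $S$ is multiplicity free \cite[Theorem 15.11]{CE04}, with one constituent for each $z\in\zent{G^*}$ such that $sz$ is conjugate to $s$. So the constituents have degree $|S^*:\cent{S^*}{\bar s}|_{p'}$. This is a $\pi'$-number, and it exceeds $1$ by Burnside's theorem on class sizes. Finally, $B_p(S)$ contains every irreducible character except the Steinberg character \cite[Theorem 6.18]{CE04}.
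\end{proof}

From now on neither prime is the characteristic. We postpone the Suzuki and Ree groups until Proposition \ref{lie}, so $F$ defines an $\mathbb F_r$-structure on $\bG$. We use the generic Sylow theory of \cite{BM92}. Let $\bT_j$ be a Sylow $\Phi_j$-torus of $\bG$, and put
$$\bL_j=\cent{\bG}{\bT_j},\qquad L_j=\bL_j^F,\qquad W_j=\norm{\tS}{\bT_j}/L_j.$$
These groups are described in \cite[Section 3 and Tables 1 and 3]{BMM93}. Both $\bL_1$ and $\bL_2$ are tori. Their orders involve only $\Phi_1$ and $\Phi_2$, except in type ${}^3D_4$, where the orders are $\Phi_1^2\Phi_3$ and $\Phi_2^2\Phi_6$.

For $\ell\in\pi$, let $d_\ell$ be the order of $r$ modulo $\ell$. Then $\ell$ divides $\Phi_j(r)$ exactly when $j=d_\ell\ell^i$ for some $i\ge0$. We call an odd prime $\ell$ \emph{toral} if no $\Phi_{d_\ell\ell^i}$ with $i\ge1$ divides the order polynomial of $\bG$. In that case $\bT_{d_\ell}$ contains a Sylow $\ell$-subgroup of $\tS$, which is therefore abelian, and $\ell\nmid|\tS:S|$.

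If $\bG$ is classical, let $\Gamma=\Gamma_n$ be the corresponding group $\GL_n(\epsilon r)$, ${\rm Sp}_{2n}(r)$, ${\rm SO}_{2n+1}(r)$ or ${\rm SO}^\pm_{2n}(r)$. Here $\GL_n(-r)$ means ${\rm GU}_n(r)$, and we call $n$ the rank. We write $\Gamma_m$ for the analogous group on a suitable summand of rank $m$ of the natural module. The $q$-elements of $\tS$ lift to $q$-elements of $\Gamma$, uniquely up to scalars. If $p$ is odd, then lifting does not change the $p$-part of their class size.

For odd $\ell\in\pi$ we define $e_\ell$ and $\rho_\ell\equiv1\pmod\ell$ as follows. In type $A$, $e_\ell$ is the order of $\epsilon r$ modulo $\ell$ and $\rho_\ell=(\epsilon r)^{e_\ell}$. In the other types, $e_\ell$ is the order of $r^2$ modulo $\ell$ and $\rho_\ell=\pm r^{e_\ell}$. Then $L_{d_\ell}$ corresponds to
\begin{equation}\label{levi}
\GL_1(\rho_\ell)^{w_\ell}\times\Gamma_{n_\ell},\qquad n=w_\ell e_\ell+n_\ell,\quad n_\ell\le e_\ell,
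\end{equation}
and $\ell$ is toral exactly when $w_\ell<\ell$.

\begin{lem}\label{torus}
Let $z\in\tS$ be a $q$-element of class size prime to $p$. If $p$ divides $\Phi_j(r)$, then ${\bf C}^\circ_{\bG}(z)$ contains a Sylow $\Phi_j$-torus of $\bG$. In particular, $z$ is conjugate into $L_j$.
\end{lem}

\begin{proof}
The component group of $\cent{\bG}z$ is a $q$-group, so ${\bf C}^\circ_{\bG}(z)^F$ contains a Sylow $p$-subgroup of $\tS$. The order polynomial of ${\bf C}^\circ_{\bG}(z)$ divides that of $\bG$. Hence $\Phi_j$ has the same multiplicity in both.
\end{proof}

A semisimple element of $S$ has the same class in $S$ and in $\tS$, because every $F$-stable maximal torus covers $\tS/S$.

\begin{lem}\label{elements}
Suppose that every $q$-element of $S$ has class size prime to $p$. Then $p$ is odd, and if $q$ is toral, so is $p$.
\end{lem}

\begin{proof}
Suppose that $p=2$. By Lemma \ref{torus}, $q$ divides both $|L_1|$ and $|L_2|$, so it divides $r^2-1$. As $S$ contains ${\rm SL}_2(r)$ or ${\rm PSL}_2(r)$, it has a real element of order $q$. Such an element has even class size, a contradiction. Now assume that $q$ is toral and that $p$ is odd and not toral.

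\smallskip\noindent$\bullet$ \emph{Classical types.} We have $w_p\ge p$. Suppose that $q\nmid\rho_p-1$. By Lemma \ref{torus} and \eqref{levi}, every $q$-element of $\Gamma$ is conjugate into $\Gamma_{n_p}$, and $n_p\le n/(p+1)$. But a scalar of order $q$ in $\GL_{w_q}(\rho_q)$ has support of rank $w_qe_q\ge n/2$. Hence $q$ divides $\rho_p-1$. It follows that $e_q$ divides $e_p$ and that $\rho_p=\rho_q^{e_p/e_q}$.

Put $u=pe_p/e_q$. The summand supporting $\GL_1(\rho_p)^p$ also supports a subgroup $\GL_u(\rho_q)$ of $\Gamma$. An element of order $q$ in $\GL_1(\rho_q)$ has $e_q$ eigenvalues on its support in type $A$, and $2e_q$ otherwise. This number divides $p-1$, so it is less than $q-1$. We can thus choose two such elements $\zeta_1,\zeta_2$ without a common eigenvalue. Let $y={\rm diag}(\zeta_1,\zeta_2,\dots,\zeta_2)\in\GL_u(\rho_q)$. Then
$$\cent\Gamma y=\GL_1(\rho_q)\times\GL_{u-1}(\rho_q)\times\Gamma_{n-ue_q}\le\GL_u(\rho_q)\times\Gamma_{n-ue_q}.$$
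So the class size of $y$ is divisible by $(\rho_q^u-1)/(\rho_q-1)$. This is a multiple of $(\rho_p^p-1)/(\rho_p-1)$, and hence of $p$, a contradiction.

\smallskip\noindent$\bullet$ \emph{Exceptional types other than $E_7$, with $p=3$.} The order of $L_{3d_p}$ involves only $\Phi_3$ and $\Phi_6$, so $d_q\in\{3,6\}$ by Lemma \ref{torus}. As $q$ also divides $|L_{d_p}|$, the type is ${}^3D_4$ and $L_{d_p}$ has a cyclic Sylow $q$-subgroup. Thus all subgroups of order $q$ are conjugate. A Sylow $q$-subgroup is abelian of rank $2$, with automizer ${\rm SL}_2(3)$, whose involution acts by inversion. So $q+1$ divides $12$. This is impossible, since $q\equiv1\pmod3$.

\smallskip\noindent$\bullet$ \emph{The remaining cases.} Now $\bG$ has type $E_n$ and $p\le7$. If $d_p>2$, then $n=8$, $p=5$ and $d_p=4$. In that case $q$ divides both $|L_4|=\Phi_4(r)^4$ and $|L_{20}|=\Phi_{20}(r)$, which is absurd. So $d_p\le2$, and hence $d_q\le2$ by Lemma \ref{torus}.

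For a suitable base, $F$ acts on the cocharacters of the torus $\bL_{d_q}$ as $\pm r$ times a diagram automorphism, where $\pm r\equiv1\pmod q$. Let $\varpi$ be the fundamental coweight of the branch node, and let $y=\varpi(\zeta)$ with $\zeta$ of order $q$. Then $y\in S$. The prime $q$ exceeds every coefficient of the highest root, so ${\bf C}^\circ_{\bG}(y)$ is a Levi subgroup of type $A_1A_2A_{n-4}$. Put $j=9d_p$ if $p=3$, and $j=pd_p$ otherwise. Then $\Phi_j$ has smaller multiplicity in the order polynomial of this Levi subgroup than in that of $\bG$. This contradicts Lemma \ref{torus}.
\end{proof}

\begin{lem}\label{function}
Suppose that $q\ge5$ is not toral, and that $q\neq5$ if $\bG$ has type $E_8$. Then there is a class function $f=\sum a_\theta\theta$ of $M=\tS$ satisfying the hypotheses of Lemma \ref{key}, such that every unipotent $\theta$ with $a_\theta\ne0$ has degree prime to $q$.
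\end{lem}

\begin{proof}
Write $d=d_q$. Let $D=dq^k$ be the largest number of this form such that $\Phi_D$ divides the order polynomial, so $k\ge1$. Put $\bL=\bL_D$, $L=L_D$ and $L^0=[\bL,\bL]^F$.

We first show that the constituents $\theta$ of the Lusztig induced character $R_{\bL}^{\bG}(\one_L)$ have degree prime to $q$. By \cite[Theorems 3.2 and 5.24]{BMM93}, the degree polynomial of $\theta$ is congruent modulo $\Phi_D$ to $\pm\phi(1)$ for some $\phi\in\Irr(W_D)$. Its coefficients are $q$-integral because $q$ is good for $\bG$. Since $q$ divides $\Phi_D(r)$, we get $\theta(1)\equiv\pm\phi(1)\pmod q$. In exceptional types $W_D$ is cyclic. In classical types it has an abelian normal subgroup with quotient $S_a$, and $a<q$ by the maximality of $D$. In both cases $q\nmid\phi(1)$.

Next we find a $q$-element $y\in L$ such that no $q$-element of $yL^0$ is conjugate into $L_{d_p}$.

In classical types, $L$ corresponds to $\GL_1(\rho_q^{q^k})^a\times\Gamma_m$ for some $m$. Let $y$ be the image of a generator of the Sylow $q$-subgroup of the first factor. A $q$-element of $yL^0$ lifts to an element whose first coordinate is again such a generator. So it has an eigenvalue whose degree over $\mathbb F_r$ is divisible by $q$. By \eqref{levi}, each eigenvalue of an element of $L_{d_p}$ has degree dividing $2j$ for some $j<p$. This is also true for $p=2$, when $L_{d_p}=L_1$. Hence $y$ is as required.

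In exceptional types we have $d\le2$ and $D=dq$, with $q=5$ in type $E_6$ or $E_7$, or $q=7$ in type $E_7$ or $E_8$. The group $[\bL,\bL]$ is trivial or of type $A_1$ or $A_2$, so the $q$-elements of $L^0$ have order dividing $r^d-1$. On the other hand, $\bL$ contains the maximal torus attached to a Coxeter element of $A_{q-1}$, or to its negative. That torus has a rational element of order $q(r^d-1)_q$ \cite{DF91}. The center of $[\bL,\bL]$ has order prime to $q$, so $\zent{\bL}^F$ contains an element $y$ of this order, and every $q$-element of $yL^0$ has the same order as $y$. Now $d_p\in\{1,2,4\}$, and $\bL_{d_p}$ is a torus or has type $A_1^3$. Its order polynomial is not divisible by $\Phi_D$, so its rational $q$-elements have order dividing $r^d-1$. Again $y$ is as required.

Let $\lambda$ run over the linear characters of $L/L^0$ of $q$-power order, and put
$$f=\sum_\lambda\overline{\lambda(y)}\,R_{\bL}^{\bG}(\lambda).$$
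The function $\sum\overline{\lambda(y)}\lambda$ is supported on the elements of $L$ whose $q$-part lies in $yL^0$. By the character formula \cite[Proposition 12.2]{DM91}, $f(g)=0$ unless $g_q$ is conjugate to an element of $yL^0$. In that case $g_q$ has class size divisible by $p$, by Lemma \ref{torus}. Lusztig induction respects Lusztig series, so the unipotent part of $f$ is $R_{\bL}^{\bG}(\one_L)$. This contains the trivial character with multiplicity one.
\end{proof}

\begin{prop}\label{lie}
Let $S$ be of Lie type in characteristic not in $\pi$. If $S$ has no nilpotent Hall $\pi$-subgroup, then $\CC_{\pi'}(X)\neq\{\one_X\}$.
\end{prop}

\begin{proof}
In the Suzuki and Ree groups, all Sylow subgroups for non-defining primes are abelian, except for the Sylow $3$-subgroups of ${}^2F_4(r)$. These have a $3$-group as centralizer \cite{Mal91}. So Corollary \ref{abelian} applies. For the other groups there are three cases.

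\smallskip\noindent$\bullet$ \emph{$q=3$, or $q=5$ in type $E_8$.} The groups $\bL_1$ and $\bL_2$ are tori, and so is $\bL_4$ in type $E_8$. The trivial character and the Steinberg character ${\rm St}$ occur in $R_{\bT}^{\bG}(\one)$ for every $F$-stable maximal torus $\bT$. Hence ${\rm St}\in\CC_{\pi'}(S)$ by \cite[Th\'eor\`eme A]{Eng00}. For $\ell\in\pi$, let $\chi_\ell$ be the unique extension of ${\rm St}$ in $B_\ell(X)$. We must show that $\chi_p=\chi_q$.

By uniqueness both extensions are real. So they differ by a linear character of $X/S$ of order at most $2$, and we are done if $p=2$.

Otherwise $S=E_8(r)$ and $\pi=\{3,5\}$. Then $X=S\langle\sigma\rangle$ for a standard field automorphism $\sigma$, with $\cent S\sigma=E_8(r_0)$, say. Fix $\ell\in\pi$. Some $x\in S\sigma$ centralizes a Sylow $\ell$-subgroup of $S$, and $\cent Sx$ embeds in $E_8(r_0)$ by Shintani descent. Hence $\sigma$ has class size prime to $\ell$. The alternating sum of the permutation characters on parabolic subgroups gives an extension $\chi$ of ${\rm St}$ to $X$ with $\chi(\sigma)=r_0^{120}$. Write $\chi_\ell=\beta\chi$, where $\beta\in\Irr(X/S)$. The central character of $B_\ell(X)$ gives $\beta(\sigma)r_0^{120}\equiv r^{120}$ modulo a prime over $\ell$. As $\ell-1$ divides $120$ and $\beta$ has order prime to $\ell$, we get $\beta=1$. So $\chi_p=\chi=\chi_q$.

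\smallskip\noindent$\bullet$ \emph{$q\ge5$ is toral.} By Corollary \ref{abelian}(a), we may assume that all $q$-elements of $S$ have class size prime to $p$. Then $p$ is toral by Lemma \ref{elements}, and Corollary \ref{abelian}(b) applies.

\smallskip\noindent$\bullet$ \emph{The hypotheses of Lemma \ref{function} hold.} Put $\tX=X\tS$. Lemmas \ref{key} and \ref{function} give a nontrivial $\chi\in\CC(\tX)$ of degree prime to $p$, lying over some $\theta\in\Irr(\tS)$ with $a_\theta\ne0$. As $\theta\in\CC(\tS)$, it belongs to the Lusztig series of a $p$-element and to that of a $q$-element \cite[Theorem 9.12]{CE04}. So $\theta$ is unipotent, and $q\nmid\theta(1)$.

The normal subgroups $K_p$ and $K_q$ of $\tX$ defined in Lemma \ref{lift} both contain $X$. By Theorem \ref{AD}, every irreducible constituent $\psi$ of $\chi_X$ lies in $\CC(X)$ and restricts irreducibly to $S$. Thus $\psi(1)$ divides both $\chi(1)$ and $\theta(1)$, and $\psi\in\CC_{\pi'}(X)$. If all these constituents were trivial, then $\theta$ would be linear and unipotent, hence trivial. Then $\tX=X\tS$ would be the kernel of $\chi$, a contradiction.
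\end{proof}

\subsection*{Commuting Sylow subgroups}

Related descriptions appear in \cite{BFM16,MN20}. We need the following precise form.

\begin{prop}\label{commuting}
Let $S$ be a simple group of order divisible by $pq$, with a nilpotent Hall $\pi$-subgroup $P\times Q$. Then $p$ and $q$ are odd, and one of the following holds.
\begin{enumerate}
\item[(a)] $P$ and $Q$ are cyclic.
\item[(b)] $P$ and $Q$ are abelian, with the same centralizer $C$ and the same normalizer in $S$. The group $W=\norm SP/C$ is non-abelian, and $|\zent W|<\min(p,q)$. There are positive integers $a,b$ and a function $m\colon W\to\mathbb Z_{\ge0}$ such that $|\cent Pw|=p^{a\,m(w)}$ and $|\cent Qw|=q^{b\,m(w)}$ for all $w\in W$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{alt}, $S$ is not alternating. For the sporadic groups and the Tits group, \cite{Atlas} leaves only ${\sf J}_1$ with $\pi=\{3,5\}$ and ${\sf J}_4$ with $\pi=\{5,7\}$, and (a) holds. So $S$ is of Lie type, and its characteristic is not in $\pi$ by \cite[Corollary 3.1.4]{GLS98}. In types ${}^2B_2$ and ${}^2G_2$ we obtain (a), since the Sylow $2$-subgroups of ${}^2G_2(r)$ are self-centralizing. We treat ${}^2F_4$ at the end.

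By Lemma \ref{elements}, $p$ is odd. Suppose that $q$ is not toral. Then $W_{d_q}$ involves $S_q$ in classical types, and it is $W(E_n)$ or $G_{31}$ in exceptional types. So it has an element of order $p$. This element acts nontrivially on the Sylow $q$-subgroup $R$ of $\bT_{d_q}\cap S$. Thus $p$ divides $|\norm SR:\cent SR|$, although $\cent SR$ contains a Sylow $p$-subgroup of $S$. Hence $q$ is toral, and so is $p$ by Lemma \ref{elements}.

It follows that we may take $P$ to be the Sylow $p$-subgroup of $\bT_{d_p}^F$, and that $\cent SP=L_{d_p}\cap S$ and $\norm SP/\cent SP\cong W_{d_p}$; see \cite[Section 2]{Mal14}. The same holds for $Q$.

Suppose that $d_p\neq d_q$. Then $\bL_{d_p}$ contains a Sylow $\Phi_{d_q}$-torus, and by the tables in \cite{BMM93} this does not occur in exceptional types. In classical types, forget the order of the primes and assume that $e_p\ge e_q$. By \eqref{levi}, $\GL_1(\rho_p)^{w_p}$ contains a Sylow $q$-subgroup of $\Gamma_{w_pe_p}$. If $q$ divides $\rho_p-1$, then $e_q$ is a proper divisor of $e_p$, and $\Gamma_{w_pe_p}$ has $q$-rank greater than $w_p$. So $q\nmid|\Gamma_{w_pe_p}|$, which forces $w_p=1$ and $e_p=e_q$. By symmetry $w_q=1$, and (a) holds.

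Now let $d_p=d_q=d$. Then $P$ and $Q$ have the same centralizer and normalizer, and $W=W_d$ has order prime to $pq$. It acts as an irreducible reflection group on a primitive $d$th root of unity eigenspace of the cocharacters of $\bT_d$ \cite{LS99}. Write $\Phi_d(r)_p=p^a$. Then $P$ is the reduction modulo $p^a$ of a $\mathbb Z_p$-form of this representation, and similarly for $Q$. If the representation has dimension one, then (a) holds. Otherwise $W$ is non-abelian, and $\zent W$ acts by scalars, so its order divides $p-1$ and $q-1$. We obtain (b), with $m(w)$ the dimension of the fixed space of $w$.

Finally, let $S={}^2F_4(r)$. By \cite{Mal91}, we have $p,q\ge5$, and $P$ and $Q$ have the same maximal torus as centralizer. Either this torus is cyclic, or it is homocyclic of rank $2$ and its automizer is one of the irreducible reflection groups $G(8,8,2)$, $G_{12}$ and $G_8$. The argument of the previous paragraph then applies.
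\end{proof}

\section{Groups with a nilpotent Hall subgroup}\label{sec:3}

In this section $G$ has a nilpotent Hall $\pi$-subgroup $H=P\times Q$, and $N=\norm GH$. We say that $G$ is \emph{split} if $N=\cent NP\cent NQ$. This property depends only on $N$, and it passes to quotients of $G$. Since $\cent NP=\zent P\times\oh{p'}N$, and likewise for $q$, we have
$$\cent NP\cent NQ=\oh{p'}N\oh{q'}N.$$

For a set of primes $\tau$, let $\mu_\tau(J)$ be the proportion of $\tau'$-elements in a group $J$.

\begin{lem}\label{proportion}
Suppose that $J$ has an abelian Hall $\tau$-subgroup $V$, and let $A=\norm JV/\cent JV$. Then
$$\mu_\tau(J)=\frac1{|A|}\sum_{\alpha\in A}\frac1{|\cent V\alpha|}.$$
\end{lem}

\begin{proof}
Denote the right hand side by $\nu(A)$. By Wielandt's theorem and Burnside's fusion argument, the classes of $\tau$-elements of $J$ correspond to the $A$-orbits on $V$. Sorting the elements of $J$ by their $\tau$-part gives
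$$1=\sum_{v\in V}\frac{|A_v|}{|A|}\,\mu_\tau(\cent Jv).$$
Changing the order of summation shows that the same identity holds with $\nu(A_v)$ in place of $\mu_\tau(\cent Jv)$. By induction on $|J|$, these two numbers agree when $v\notin\zent J$. For $v\in\zent J$, which includes $v=1$, they are $\nu(A)$ and $\mu_\tau(J)$. The result follows.
\end{proof}

\begin{prop}\label{noncyclic}
Suppose that $G$ has a composition factor $S$ as in Proposition \ref{commuting}(b). Then $G$ is not split and $\CC(G)\neq\{\one_G\}$.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that $G$ has a minimal normal subgroup $M=S^t$ with $\cent GM=1$. Identify $S$ with the first factor. Put $H_0=H\cap M=P_0\times Q_0$ and $H_1=H\cap S=P_1\times Q_1$, and let $N_0=\norm G{H_0}$.

Suppose that $G$ is split. The normal subgroup $Y=\cent{N_0}{P_0}\cent{N_0}{Q_0}$ of $N_0$ contains $N$, so $Y=N_0$ by the Frattini argument. Hence, for each $w\in W$, some $c\in N_0$ acts as $w$ on $P_1$ and centralizes $Q_1$. Then $c$ normalizes $S$. Its commutators with $\norm S{H_1}$ lie in $S$ and centralize $Q_1$, so they centralize $P_1$. Thus $w\in\zent W$, and $W$ is abelian, a contradiction.

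By Lemma \ref{lift}, it remains to show that $\CC(X)\neq\{\one_X\}$ for a tight group $X$ with socle $S$. The characteristic function of the $p$-regular elements of $X$ is a linear combination of $\Irr(B_p(X))$, in which $\one_X$ has coefficient $\mu_p(X)$. The same holds for $q$. The inner product of these two functions is $\mu_\pi(X)$. So it is enough to prove that
\begin{equation}\label{corr}
\mu_\pi(X)>\mu_p(X)\,\mu_q(X).
\end{equation}

As $X$ is tight, it induces exactly $W$ on $P_1$ and on $Q_1$. So the group $A$ that it induces on $H_1$ lies in $W\times W$ and has the diagonal as a normal subgroup. Hence $A=\{(w,wz)\mid w\in W,\ z\in Z\}$ for some $Z\le\zent W$. Note that $Z<W$. For a coset $\alpha\in W/Z$, put
$$u(\alpha)=\frac1{|Z|}\sum_{w\in\alpha}p^{-a\,m(w)},\qquad v(\alpha)=\frac1{|Z|}\sum_{w\in\alpha}q^{-b\,m(w)}.$$
By Lemma \ref{proportion}, the numbers $\mu_p(X)$, $\mu_q(X)$ and $\mu_\pi(X)$ are the averages over $W/Z$ of $u$, $v$ and $uv$. Therefore
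$$\mu_\pi(X)-\mu_p(X)\mu_q(X)=\frac1{2|W:Z|^2}\sum_{\alpha,\beta}\bigl(u(\alpha)-u(\beta)\bigr)\bigl(v(\alpha)-v(\beta)\bigr).$$

If $m$ takes each value equally often on $\alpha$ and on $\beta$, the corresponding term is zero. Otherwise, let $k$ be the least value for which the frequencies differ, and suppose that $k$ is taken more often on $\alpha$. Since $|Z|<p$,
$$|Z|\bigl(u(\alpha)-u(\beta)\bigr)\ge p^{-ak}-|Z|\,p^{-a(k+1)}>0.$$
Likewise $v(\alpha)>v(\beta)$, so the term is positive. This case occurs whenever exactly one of the two cosets is $Z$, because $m(w)=m(1)$ only for $w=1$. This proves \eqref{corr}.
\end{proof}

The next two lemmas replace $G$ by a local subgroup containing $N$.

\begin{lem}\label{coprime}
Let $M\nor G$ be a $q'$-group, and put $P_0=P\cap M$ and $N_0=\norm G{P_0}$. Then restriction is a bijection from $\CC(G)$ onto $\CC(N_0)$.
\end{lem}

\begin{proof}
We have $G/M\cong N_0/\norm M{P_0}$, so restriction is a bijection from $\Irr(B_q(G))$ onto $\Irr(B_q(N_0))$. Let $\chi\in\Irr(G/M)$, and let $\mathcal K$ be a class of $G$. The orbits of $P_0$ on $\mathcal K\setminus\cent G{P_0}$ have size divisible by $p$, and each lies in a coset of $M$. So the central character of $\chi$ on $\mathcal K$ is congruent modulo $p$ to that of $\chi_{N_0}$ on $\mathcal K\cap\cent G{P_0}$. This means that the $p$-block of $\chi_{N_0}$ induces the $p$-block of $\chi$ \cite[Theorem 4.14]{Nav98}. By Brauer's third main theorem, one of these blocks is principal exactly when the other is.
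\end{proof}

\begin{lem}\label{regular}
Let $M\nor G$ be a direct product of non-abelian simple groups with cyclic Sylow $p$-subgroups and $q$-subgroups. Put $H_0=H\cap M=P_0\times Q_0$ and $N_0=\norm G{H_0}$. Then $|\CC(G)|=1$ if and only if $|\CC(N_0)|=1$.
\end{lem}

\begin{proof}
Choose $x\in P_0$ whose coordinates generate the Sylow $p$-subgroups of the simple factors, and choose $y\in Q_0$ likewise. For $J\in\{G,N_0\}$, put
$$f_x^J=\sum_{\chi\in\Irr(B_p(J))}\overline{\chi(x)}\chi,\qquad f_y^J=\sum_{\chi\in\Irr(B_q(J))}\overline{\chi(y)}\chi.$$
We have $\cent Mx=\cent M{P_0}=P_0\times R$, where $R$ is a $p'$-group with Sylow $q$-subgroup $Q_0$. In particular, $y\in\oh{p'}{\cent Jx}$. By Brauer's second and third main theorems, $\chi(xy)=\chi(x)$ for $\chi\in\Irr(B_p(J))$. Similarly, $\chi(xy)=\chi(y)$ for $\chi\in\Irr(B_q(J))$. Hence
$$[f_x^J,f_y^J]=\sum_{\chi\in\CC(J)}|\chi(x)|^2.$$
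No term vanishes, since $p\nmid\chi(1)$ by Theorem \ref{known}(a). So this inner product is $1$ exactly when $|\CC(J)|=1$. We show that it does not depend on $J$.

By the same theorems and the orthogonality of generalized decomposition numbers \cite[Chapter 5]{Nav98}, $f_x^J$ is supported on the $p$-section of $x$. Moreover, for $p$-regular $c\in\cent Jx$,
$$f_x^J(xc)=\sum_{\psi\in\Irr(B_p(\cent Jx))}\psi(1)\psi(c).$$
An element of $G$ conjugating $x$ into $P_0$ normalizes $P_0$, and $\norm G{P_0}=RN_0$ by the Frattini argument. So the $G$-conjugates of $x$ in $P_0$ are $N_0$-conjugate to $x$, and $\cent Gx=R\,\cent{N_0}x$. As $R$ is a normal $p'$-subgroup of $\cent Gx$, the displayed formula shows that $f_x^G$ and $f_x^{N_0}$ agree on the $p$-section of $x$ in $N_0$. The same holds for $y$.

Let $\Omega_J$ be the set of $g\in J$ such that $g_p$ is $J$-conjugate to $x$ and $g_q$ is $J$-conjugate to $y$. For $g\in\Omega_G$, the coordinates of $g_p$ and $g_q$ generate a conjugate of $H_0$, which $g$ normalizes. This conjugate is $H_0$ exactly when $g\in\Omega_{N_0}$. So $\Omega_G$ is the disjoint union of $|G:N_0|$ conjugates of $\Omega_{N_0}$. Since $f_x^J\overline{f_y^J}$ is supported on $\Omega_J$, the two inner products are equal.
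\end{proof}

\begin{thm}\label{hall}
Let $G$ have a nilpotent Hall $\pi$-subgroup $P\times Q$ with normalizer $N$.
\begin{enumerate}
\item[(a)] We have $\CC(G)=\{\one_G\}$ if and only if $N=\cent NP\cent NQ$.
\item[(b)] If no composition factor of $G$ has order divisible by $pq$, in particular if $2\in\pi$, then $|\CC(G)|=|\Irr(N/\cent NP\cent NQ)|$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|G|$. If $H\nor G$, then Fong's theorem \cite[Theorem 10.20]{Nav98} gives $\CC(G)=\Irr(G/\oh{p'}G\oh{q'}G)$, and both parts follow. So assume that $H$ is not normal. Factoring out $\oh{\pi'}G$ changes neither $\CC(G)$ nor $N/\oh{p'}N\oh{q'}N$, so assume that $\oh{\pi'}G=1$. By Lemma \ref{coprime} and induction, we may assume that every normal $q'$-subgroup of $G$ has a normal Sylow $p$-subgroup, and likewise with the primes interchanged.

Let $Z=\oh\pi G\le H$ and $R/Z=\oh{\pi'}{G/Z}$. Then $R<G$. Let $U/R$ be a chief factor of $G$. Its order is divisible by a prime in $\pi$, say $p$. The group $U_p={\bf O}^{p'}(U)$ centralizes $\oh qG$, since $P$ does.

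Suppose that $q\nmid|U:R|$. Then $U_p$ has a central Sylow $q$-subgroup. Being generated by $p$-elements, it is a $q'$-group. So its Sylow $p$-subgroup is normal in $G$ and lies in $Z$, a contradiction. Hence $pq$ divides $|U:R|$. This proves (b), where the case $2\in\pi$ is covered by Proposition \ref{commuting}.

By Propositions \ref{commuting} and \ref{noncyclic}, we may assume that the simple factors of $U/R$ have cyclic Sylow $p$-subgroups and $q$-subgroups. Let $M$ be the last term of the derived series of $U_p\cap{\bf O}^{q'}(U)$. Then $MR=U$ and $M$ centralizes $Z$. So $M\cap R$ has a central Hall $\pi$-subgroup, and it equals that subgroup because $\oh{\pi'}G=1$. The Schur multiplier of $U/R$ is a $\pi'$-group, whence $M\cong U/R$. Lemma \ref{regular} now applies, with $N\le N_0<G$, and (a) follows by induction.
\end{proof}

\subsection*{Main results}

\begin{proof}[Proof of Theorem A]
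Clearly (ii) implies (i). By the Classification and Propositions \ref{alt}, \ref{spor}, \ref{defining} and \ref{lie}, the hypothesis of Theorem \ref{reduction} holds. So each of the three conditions implies that $G$ has a nilpotent Hall $\pi$-subgroup. For such a group, $\CC(G)=\CC_{\pi'}(G)$ by Theorem \ref{known}(a), so (i) implies (ii). Finally, (ii) and (iii) are equivalent by Theorem \ref{hall}.
\end{proof}

\begin{proof}[Proof of Corollary B]
Part (a) is immediate from Theorem A. For (b), we may therefore assume that $G$ has a nilpotent Hall $\pi$-subgroup. The block $B_p(G)$ contains a nontrivial character of degree prime to $p$, and this degree is prime to $q$ by Theorem \ref{known}(a).
\end{proof}

\section{Further comments}\label{sec:4}

The conjecture of \cite{LWXZ20} alone does not need Section \ref{sec:2}: it follows at once from Lemma \ref{key} and Theorem \ref{known}(b). The work on simple groups is needed to control the degree at both primes simultaneously, and to obtain condition (iii).

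The restriction on fields of values in \cite[Theorem A]{GMV26} cannot be imposed on the common character of Theorem A. Let $G=(C_2^2\times C_7)\rtimes C_3$, where $C_3$ acts nontrivially on both factors, and let $\pi=\{2,7\}$. Then $\CC(G)=\Irr(C_3)$, so no nontrivial common character has values in the $7$th cyclotomic field. Nor does Corollary B(b) extend to three primes, as $A_5$ shows.

Finally, Theorem \ref{hall} suggests that the number of common characters is always determined locally in the presence of a nilpotent Hall subgroup.

\begin{con}
If $G$ has a nilpotent Hall $\{p,q\}$-subgroup with normalizer $N$, then $|\CC(G)|=|\CC(N)|$.
\end{con}

This would be an analogue for two primes of the Alperin--McKay conjecture for principal blocks. We have proved it when one of the primes is $2$, when no composition factor has order divisible by $pq$, and when either side equals $1$. We leave the general case open.

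\begin{thebibliography}{LWWZ24}

\bibitem[Alp76]{Alp76} J. L. Alperin, Isomorphic blocks, \emph{J. Algebra} 43 (1976), 694--698.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem[Bar25]{Bar25} A. Bartelt, 2025; cited here as reported in \cite[Section 3]{GMV26}.

\bibitem[BF+16]{BFM16} A. Beltr\'an, M. J. Felipe, G. Malle, A. Moret\'o, G. Navarro, L. Sanus, R. Solomon and P. H. Tiep, Nilpotent and abelian Hall subgroups in finite groups, \emph{Trans. Amer. Math. Soc.} 368 (2016), 2497--2513.

\bibitem[BZ08]{BZ08} C. Bessenrodt and J. Zhang, Block separations and inclusions, \emph{Adv. Math.} 218 (2008), 485--495.

\bibitem[BT45]{BT45} R. Brauer and H.-F. Tuan, On simple groups of finite order I, \emph{Bull. Amer. Math. Soc.} 51 (1945), 756--766.

\bibitem[BM92]{BM92} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis, \emph{Math. Ann.} 292 (1992), 241--262.

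\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993), 7--92.

\bibitem[BLP21]{BLP21} J. Brough, Y. Liu and A. Paolini, The block graph of a finite group, \emph{Israel J. Math.} 244 (2021), 293--317.

\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem[Dad77]{Dad77} E. C. Dade, Remarks on isomorphic blocks, \emph{J. Algebra} 45 (1977), 254--258.

\bibitem[DF91]{DF91} D. I. Deriziotis and A. P. Fakiolas, The maximal tori in the finite Chevalley groups of type $E_6$, $E_7$ and $E_8$, \emph{Comm. Algebra} 19 (1991), 889--903.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem[Eng00]{Eng00} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, \emph{J. Algebra} 230 (2000), 334--377.

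\bibitem[GMV26]{GMV26} E. Giannelli, J. M. Mart\'inez and C. Vallejo, Cyclotomic character fields and sets of primes, arXiv:2607.16732.

\bibitem[GSV19]{GSV19} E. Giannelli, A. A. Schaeffer Fry and C. Vallejo, Characters of $\pi'$-degree, \emph{Proc. Amer. Math. Soc.} 147 (2019), 4697--4712.

\bibitem[Gla66]{Gla66} G. Glauberman, On the automorphism group of a finite group having no non-identity normal subgroups of odd order, \emph{Math. Z.} 93 (1966), 154--160.

\bibitem[GLS98]{GLS98} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem[Gro82]{Gro82} F. Gross, Automorphisms which centralize a Sylow $p$-subgroup, \emph{J. Algebra} 77 (1982), 202--233.

\bibitem[His90]{His90} G. Hiss, Regular and semisimple blocks of finite reductive groups, \emph{J. London Math. Soc.} 41 (1990), 63--68.

\bibitem[KM13]{KM13} R. Kessar and G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, \emph{Ann. of Math.} 178 (2013), 321--384.

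\bibitem[LS99]{LS99} G. I. Lehrer and T. A. Springer, Reflection subquotients of unitary reflection groups, \emph{Canad. J. Math.} 51 (1999), 1175--1193.

\bibitem[LWWZ24]{LWWZ24} Y. Liu, L. Wang, W. Willems and J. Zhang, Brauer's height zero conjecture for two primes holds true, \emph{Math. Ann.} 388 (2024), 1677--1690.

\bibitem[LWXZ20]{LWXZ20} Y. Liu, W. Willems, H. Xiong and J. Zhang, Trivial intersection of blocks and nilpotent subgroups, \emph{J. Algebra} 559 (2020), 510--528.

\bibitem[Mal91]{Mal91} G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, \emph{J. Algebra} 139 (1991), 52--69.

\bibitem[Mal14]{Mal14} G. Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, \emph{J. Algebra} 397 (2014), 190--208.

\bibitem[MN20]{MN20} G. Malle and G. Navarro, Brauer's height zero conjecture for two primes, \emph{Math. Z.} 295 (2020), 1723--1732.

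\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[NRS22]{NRS22} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for different primes, I, \emph{J. Algebra} 610 (2022), 632--654.

\bibitem[Wie54]{Wie54} H. Wielandt, Zum Satz von Sylow, \emph{Math. Z.} 60 (1954), 407--408.

\end{thebibliography}

\end{document}
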